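\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Rmin}{R^{\mathrm{min}}}

\begin{document}

\title{Minimal modularity lifting for $\GL_2$ over an arbitrary number field, without patching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hansen's minimal modularity lifting theorem for $\GL_2$ over an arbitrary number field. A single set of Taylor--Wiles primes, of explicit level, suffices. Patching, the acyclicity theorem and the Auslander--Buchsbaum formula are replaced by an induction with chain homotopies and Nakayama's lemma.
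\end{abstract}

\section{Introduction}

Let $F$ be a number field of degree $d$ with $r$ complex places. A minimal modularity lifting theorem identifies a Galois deformation ring with a Hecke algebra. For $\GL_2/F$ the relevant cohomology occupies $r+1$ degrees, and the method of Taylor and Wiles \cite{TW} requires $r=0$. Calegari and Geraghty \cite{CG} and Hansen \cite{Han} removed this restriction by patching complexes. Their argument has since been streamlined \cite{KT,GN}, but it keeps three steps. One extracts a limit from infinitely many auxiliary levels, proves by dimension theory that the limiting complex is a resolution, and applies the Auslander--Buchsbaum formula twice.

When $r=0$, Brochard's proof of de Smit's conjecture makes the limit unnecessary \cite{Bro17,BIK23}. Khare has asked for a criterion that does the same when $r>0$. Brochard, Iyengar and Khare \cite{BIK25} obtain one if the closed fibre of the deformation ring is a complete intersection, or if that ring acts on the complex itself; see the account in \cite[\S2]{Iye}. The first hypothesis is not available here, and the second forces the cohomology into a single degree. In this paper we dispense with all three steps, for every $r$.

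The setting is that of \cite{Han}. Let $p\geq3$ be unramified in $F$, let $k$ be a finite field of characteristic $p$, and put $\OO=W(k)$. Let $\rb:G_F\to\GL_2(k)$ be a continuous representation without vexing primes such that:
\begin{itemize}
\item at each $v|p$, it is ordinary or finite flat;
\item every complex conjugation has determinant $-1$;
\item its restriction to $G_{F(\zeta_p)}$ is absolutely irreducible.
\end{itemize}
Write $\Rmin$ for its minimal deformation ring, $Y$ for the locally symmetric space of minimal level, and $\T$ for the Hecke algebra of $H^*(Y,\OO)$. Assume given a maximal ideal $\m\subset\T$ with residue field $k$, and a surjection $\phi_\m:\Rmin\to\T_\m$ which for almost all $v$ sends the characteristic polynomial of $\Frob_v$ to $X^2-T_vX+\N v\langle v\rangle$. Hansen's Existence Conjecture is recalled below as Conjecture 3.1.

\medskip
\textbf{Theorem 1.1} (Hansen)\textbf{.} \emph{Under Conjecture 3.1, the map $\phi_\m$ is an isomorphism, and $H^d(Y,\OO)_\m$ is a free $\T_\m$-module.}
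\medskip

Here is the idea. Choose one Taylor--Wiles set $Q$, of size $q$, whose primes have norm $1$ modulo a power of $p$ that is at least $2r+2$. The maximal ideal of the deformation ring $R_Q$ is generated by $p$ and $q-r$ other elements. Although $R_Q$ acts only on cohomology, these elements lift to Hecke operators, and Hecke operators commute on cochains. So we may take the derived quotient of the cochain complex by $p$ and these operators.

The result is a complex of length at most $r+(q-r)=q$ over the group algebra of the diamond operators, which is a truncated polynomial ring in $q$ variables. The $(r+1)$-st power of each variable is null-homotopic on it. Applying the $q$ homotopies in turn pushes any cycle of positive degree off the end of the complex, and this forces its class to vanish modulo the maximal ideal (Theorem 2.1.1). By Nakayama's lemma, the top cohomology then has no relations over $R_Q$ (Theorem 2.2.1).

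Nothing in \S2 is specific to $\GL_2$, and nothing there uses depth or dimension. The argument also proves $R_Q\simeq\T_{Q,\m}$ for the chosen set $Q$. Section 3 consists of the arithmetic preliminaries that the patching proofs also need, followed by the application of Theorem 2.2.1.

\subsection*{Acknowledgments}

The arithmetic framework and the count $r+(q-r)=q$ are due to Calegari--Geraghty and Hansen, and the Hecke action on adelic cochains is taken from \cite{Han}, where it is credited to Stevens. The aim of working at one auxiliary level comes from de Smit, Brochard, Iyengar and Khare. Theorem 2.1.1 uses independence in the sense of Lech \cite{Lech}, and its descending induction is a variant of one in \cite[\S3]{Bro22}. The first step in the proof of Theorem 2.2.1 is the classical ghost lemma \cite{Kel}, which is applied to Hecke algebras in \cite{KT}. What appears to be new is the use of commuting lifts to combine these into Theorem 2.2.1.

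\section{Commutative algebra}

Complexes in this section are indexed homologically, with differential $\partial$.

\subsection{Cycles in a short complex}

Let $A=k[y_1,\dots,y_q]/(y_1^{N_1},\dots,y_q^{N_q})$, and let $c\geq1$ satisfy $2c\leq N_i$ for all $i$.

\medskip
\textbf{Theorem 2.1.1.} \emph{Let $D$ be a complex of free $A$-modules such that:}
\begin{description}
\item[i.] \emph{multiplication by each $y_i^c$ is null-homotopic on $D$;}
\item[ii.] \emph{$H_j(D\otimes_Ak)=0$ for $j>q$.}
\end{description}
\emph{Then the map $H_j(D)\to H_j(D\otimes_Ak)$ is zero for every $j>0$.}
\medskip

\emph{Proof.} Put $t_i=y_i^c$, $I_i=(t_1,\dots,t_i)$ and $I=I_q$, and write $t_i=\partial h_i+h_i\partial$ with $h_i$ an $A$-linear homotopy. Since $D$ is free and $N_i-c\geq c$, comparing monomials shows that for $x\in D$,
\begin{equation}\label{indep}
t_ix\in\sum_{l\neq i}t_lD\quad\Longrightarrow\quad x\in ID.
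\end{equation}
We prove the following by descending induction on $i$. The case $i=0$ gives the theorem.
\[
(*_i)\qquad\text{If $z\in D_j$ with $j>i$, and $\partial z\in I_iD$, then $z\in\partial D+ID$.}
\]
The complex $D/ID$ is a finite successive extension of copies of $D\otimes_Ak$, so it has no homology above degree $q$. This is $(*_q)$.

Assume $(*_i)$, and let $z\in D_j$ with $j>i-1$ and $\partial z\in I_{i-1}D$. The element $w=h_iz$ has degree $j+1>i$, and
\[
\partial w=t_iz-h_i\partial z\equiv t_iz\pmod{I_{i-1}D}.
\]
So $(*_i)$ applies to $w$, and we may write $w=\partial u+\sum_lt_lv_l$. Applying $\partial$ gives $t_i(z-\partial v_i)\in\sum_{l\neq i}t_lD$. By \eqref{indep}, $z-\partial v_i\in ID$, which proves $(*_{i-1})$. $\square$

\subsection{A freeness theorem at one level}

Let $r\geq0$, and let $\Delta$ be a product of $q$ cyclic $p$-groups $\langle\delta_i\rangle$, each of order at least $2r+2$. For an integer $0\leq g\leq q-r$, set
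\[
S=\OO[\Delta],\qquad\Lambda=S[[X_1,\dots,X_g]],\qquad\n=(p,X_1,\dots,X_g)\subset\Lambda.
\]
Let $\m_\Lambda$ be the maximal ideal of $\Lambda$. With $y_i=\delta_i-1$, the quotient $\Lambda/\n=k[\Delta]$ is a ring $A$ as in \S2.1, for $c=r+1$.

\medskip
\textbf{Theorem 2.2.1.} \emph{Let $J\subset\Lambda$ be an ideal with $J+\n=\m_\Lambda$, and let $C$ be a complex of $\Lambda$-modules such that:}
\begin{description}
\item[i.] \emph{$H_*(C)$ is nonzero, finitely generated, killed by $J$, and concentrated in degrees $0,\dots,r$;}
\item[ii.] \emph{$H_j(C\otimes_S^{\mathbf L}k)=0$ for $j>r$.}
\end{description}
\emph{Then $H_0(C)$ is a nonzero free $\Lambda/J$-module.}
\medskip

\emph{Proof.} Resolve $C$ by a complex $P$ of free $\Lambda$-modules in degrees $\geq0$, starting from a minimal set of generators of $H_0(C)$. Thus $P_0$ has finite rank and $\partial P_1\subset\m_\Lambda P_0$.

\emph{Step 1: for $u\in J$, multiplication by $u^{r+1}$ is null-homotopic on $P$.} Let $f$ be a chain endomorphism of $P$ vanishing in degrees $<j$. It sends $P_j$ into the cycles. If it sends $P_j$ into the boundaries, then $f|_{P_j}=\partial h$ for some $h:P_j\to P_{j+1}$, and $f-\partial h-h\partial$ vanishes in degrees $\leq j$. By i., this applies to $uf$ for any $j$, and to $f$ itself when $j>r$. Starting from the identity, we find that $u^{r+1}$ is homotopic to a map vanishing in degrees $\leq r$. That map is homotopic to zero, since the remaining homotopies lie in distinct degrees and can be summed.

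\emph{Step 2: Theorem 2.1.1 applies to $D=P/\n P$.} Each $y_i$ is congruent modulo $\n$ to an element of $J$, so $y_i^{r+1}$ is null-homotopic on $D$ by Step 1. By ii., $P\otimes_Sk$ is a complex of free $k[[X_1,\dots,X_g]]$-modules with no homology above degree $r$. Divide by $X_1,\dots,X_g$ in turn. By the long exact sequence, each division raises this bound by at most one. Hence $D\otimes_Ak=P/\m_\Lambda P$ has no homology above degree $r+g\leq q$. We conclude that
\begin{equation}\label{zero}
H_j(P/\n P)\longrightarrow H_j(P/\m_\Lambda P)\quad\text{is zero for all }j>0.
\end{equation}

\emph{Step 3: Nakayama's lemma.} In the lowest degree $j$ with $H_j(C)\neq0$, the map in \eqref{zero} is the surjection $H_j(C)/\n\to H_j(C)/\m_\Lambda$, whose target is nonzero. So that degree is $0$.

Put $L=\partial P_1$. Since $JP_0\subset L\subset JP_0+\n P_0$, we have $L=JP_0+(L\cap\n P_0)$. If $z\in P_1$ and $\partial z\in\n P_0$, then $z\in\partial P_2+\m_\Lambda P_1$ by \eqref{zero}, and so $\partial z\in\m_\Lambda L$. Therefore $L=JP_0+\m_\Lambda L$. It follows that $L=JP_0$, so $H_0(C)=P_0/JP_0$ is free over $\Lambda/J$. $\square$

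\section{Modularity lifting}

Let $F$ and $\rb$ be as in \S1. As in \cite{Han}, deformations have fixed determinant and $k$ is understood to contain the eigenvalues of $\rb$. Let $\Sigma$ consist of the primes above $p$ and those where $\rb$ ramifies. The minimal level $K=\prod K_v$ is maximal outside $\Sigma$. For $v\in\Sigma$, the group $K_v$ consists of the matrices that are upper triangular modulo a power of $v$, with diagonal in a prescribed subgroup. For a level $K'$ put
\[
Y(K')=\GL_2(F)\backslash\GL_2(\mathbf A_F)/K'K_\infty^\circ Z_\infty,\qquad Y=Y(K).
\]
These are oriented orbifolds of dimension $2d-r$, and cohomology means orbifold cohomology.

A \emph{Taylor--Wiles set} is a finite set $Q$ of primes $v\notin\Sigma$ such that $\N v\equiv1\bmod p$ and $\rb(\Frob_v)$ has distinct eigenvalues $\alpha_v,\beta_v$. Let $L_Q\subset K$ consist of the elements that are upper triangular modulo each $v\in Q$. The ratio of the diagonal entries defines a map $L_Q\to\prod_{v\in Q}(\OO_F/v)^\times$, with kernel $K_Q$. Put $Y_0(Q)=Y(L_Q)$ and $Y_1(Q)=Y(K_Q)$. Let $\Delta$ be the $p$-part of $L_Q/K_Q$, and let $\aaa$ be the augmentation ideal of $S=\OO[\Delta]$.

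Let $\mathscr T_Q$ be the polynomial $\OO$-algebra on $T_v,\langle v\rangle$ for $v\notin\Sigma\cup Q$ and $U_v$ for $v\in Q$. A subscript $\m$ denotes localization at the maximal ideal determined by $\rb$ and by $U_v\mapsto\alpha_v$. Write $\T_{Q,\m}$ for the image of $\mathscr T_Q$ in the endomorphisms of $H^*(Y_1(Q),\OO)_\m$, and $R_Q$ for the ring of deformations that are minimal outside $Q$. We use three standard facts.

\begin{description}
\item[(a)] The ring $R_Q$ is topologically generated by the traces of the $\Frob_v$, for $v$ outside any finite set containing $\Sigma\cup Q$ \cite{Car}. Inertia at $Q$ makes it an $S$-algebra, and $R_Q/\aaa R_Q=\Rmin$ \cite[\S2.8]{DDT}.

\item[(b)] For each $n\geq1$ there is a Taylor--Wiles set $Q$, with $\N v\equiv1\bmod p^n$ for all $v\in Q$, such that the maximal ideal of $R_Q$ is generated by $p$ and at most $|Q|-r$ further elements. This is the usual argument of \cite[Corollary 2.43, Theorem 2.49]{DDT}, with \cite[\S2.4]{CHT} at $p$. Once $Q$ kills the dual Selmer group, the places in $Q$, the $p$-adic places, the real places and the complex places contribute at most $|Q|+d-(d-2r)-3r$ to Wiles's formula.

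\item[(c)] The map $H_c^*(Y,k)_\m\to H^*(Y,k)_\m$ is an isomorphism, since boundary cohomology is Eisenstein and $\rb$ is absolutely irreducible. See \cite[\S4]{NT}; for $\GL_2$, class field theory supplies the Galois representations attached to the boundary.
\end{description}

The following is the part of Hansen's conjecture that we need.

\medskip
\textbf{Conjecture 3.1.} \emph{For every Taylor--Wiles set $Q$, possibly empty, there is a surjection $\phi_Q:R_Q\to\T_{Q,\m}$, and:}
\begin{description}
\item[i.] \emph{for $v\notin\Sigma\cup Q$, it sends the characteristic polynomial of $\Frob_v$ to $X^2-T_vX+\N v\langle v\rangle$;}
\item[ii.] \emph{it sends each element of $\Delta$ to the corresponding diamond operator;}
\item[iii.] \emph{$H^i(Y_1(Q),\OO)_\m=0$ unless $d-r\leq i\leq d$.}
\end{description}

In \cite{Han}, compatibility at $v\in Q$ is phrased through the two characters of the decomposition group. Condition ii.\ is the form in which it enters the proof there, in the last paragraph of \S3.

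The next proposition is well known (compare \cite{CG,KT}), and we include the standard argument.

\medskip
\textbf{Proposition 3.2.} \emph{For $E=\OO$ or $k$, there is an isomorphism $H^*(Y_0(Q),E)_\m\simeq H^*(Y,E)_\m$ commuting with $T_v$ for all $v\notin\Sigma\cup Q$.}
\medskip

\emph{Proof.} It suffices to compare $Q$ with $Q'=Q\setminus\{v\}$. Put $\ell=\N v$, $U=U_v$ and $z=\langle v\rangle$. Let $s$ and $W$ be the operators on $H^i(Y_0(Q),E)$ given by the double cosets of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\\varpi_v&0\end{smallmatrix}\right)$ at $v$. Then
\[
(s+1)(s-\ell)=0,\qquad W^2=z,\qquad U=sW.
\]
The idempotent $e=(1+s)/(1+\ell)$ projects onto $H^i(Y_0(Q'),E)$. The operator
\[
t=U+\ell zU^{-1}=sW+Ws-(\ell-1)W
\]
commutes with $s$ and $W$, and acts on the image of $e$ as $(1+s)W=T_v$. Let $\mathscr T_{Q'}$ act on $H^i(Y_0(Q),E)$ with $T_v$ acting as $t$, and let $V$ be the localization at $\m$ for this action. Then $eV=H^i(Y_0(Q'),E)_\m$.

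Since $U^2-tU+\ell z=0$, the residual eigenvalues of $U$ on $V$ lie in $\{\alpha_v,\beta_v\}$. Let $\varepsilon$ be the projector onto the $\alpha_v$-part. Then $\varepsilon V=H^i(Y_0(Q),E)_\m$, because $t$ is determined by $U$ and $z$, and $z=\langle v'\rangle$ for primes $v'$ in a suitable ray class.

On $V/pV$ we have $s^2=1$ and $sUs=zU^{-1}$, so $s\varepsilon s=1-\varepsilon$. Hence $\varepsilon e\varepsilon=\varepsilon/2$ and $e\varepsilon e=e/2$ on $V/pV$. By Nakayama's lemma, both composites of $e:\varepsilon V\to eV$ and $\varepsilon:eV\to\varepsilon V$ are bijective. $\square$

\medskip
We also need the vanishing in iii.\ with coefficients in $k$. The patching proof uses this as well, tacitly in \cite{Han}. It follows from duality.

\medskip
\textbf{Lemma 3.3.} \emph{Under Conjecture 3.1, $H^i(Y,k)_\m=0$ unless $d-r\leq i\leq d$.}
\medskip

\emph{Proof.} For $i>d$ this follows from iii. Let $i<d-r$, so that $i'=2d-r-i>d$. By (c), some $\eta\in\mathscr T_\emptyset$ outside $\m$ kills $H_c^{i'}(Y,k)$. Let $\eta^*$ be its transpose, obtained by inverting double cosets. The map $\gamma\mapsto{}^t\gamma^{-1}$, followed by translation by a suitable diagonal matrix supported at $\Sigma$, is an automorphism of $Y$ carrying $\eta$ to $\eta^*$. So $\eta^*$ also kills $H_c^{i'}(Y,k)$.

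To apply Poincar\'e duality we remove any isotropy of order $p$. For $\sigma\notin G_{F(\zeta_p)}$, the set $\rb(\sigma G_{F(\zeta_p)})$ spans $M_2(k)$, so it contains an element of nonzero trace. Hence there is a prime $w\notin\Sigma$ with $\N w\not\equiv1\bmod p$ and $T_w\notin\m$. Let $Y'$ be obtained by adding Iwahori level at $w$, and let $a,b:Y'\to Y$ be the two projections, with $T_w=b_*a^*$. The Iwahori subgroup of $\mathrm{PGL}_2(F_w)$ has pro-order prime to $p$, so $Y'$ satisfies Poincar\'e duality over $k$. As $b^*\eta^*a_*$ vanishes on $H_c^{i'}(Y',k)$, its adjoint $a^*\eta b_*$ vanishes on $H^i(Y',k)$. Thus $T_w\eta T_w=b_*(a^*\eta b_*)a^*$ kills $H^i(Y,k)$, and it lies outside $\m$. $\square$

\medskip
\emph{Proof of Theorem 1.1.} Fix one set $Q$ as in (b), with $p^n\geq2r+2$, and put $q=|Q|$.

\emph{The complex.} Let $\mathcal E$ be a contractible CW complex on which the discrete group $\mathrm{PGL}_2(F)$ acts freely, and set
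\[
\mathcal X=\GL_2(F)\backslash\bigl(\mathcal E\times\GL_2(F_\infty)/K_\infty^\circ Z_\infty\times\GL_2(\mathbf A_F^f)\bigr),
\]
where the last factor is discrete. The $K'$-invariant singular $\OO$-cochains of $\mathcal X$ compute $H^*(Y(K'),\OO)$, and the Hecke algebra of level $K'$ acts on them. Take $K_Q\subset K'\subset L_Q$ with $L_Q/K'=\Delta$, and let $C^\bullet$ be the localization of these cochains at $\m$. It is a complex over the commutative ring $\mathscr T_Q[\Delta]$, and $H^*(C^\bullet)$ is a direct summand of $H^*(Y_1(Q),\OO)_\m$.

The group $\Delta$ acts freely on $\mathcal X/K'$. So the terms of $C^\bullet$ are flat over $S$, and the trace identifies $C^\bullet\otimes_S\OO$ with the localized cochains of $Y_0(Q)$. By Proposition 3.2,
\begin{equation}\label{control}
H^*(C^\bullet\otimes_SE)\simeq H^*(Y,E)_\m\qquad(E=\OO,\,k).
\end{equation}
By iii.\ and Lemma 3.3, both $C^\bullet$ and $C^\bullet\otimes_Sk$ are exact outside $[d-r,d]$.

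We may truncate $C^\bullet$ at degree $d$ without losing flatness or \eqref{control}. Indeed, for $i\geq d+3$ the module of cocycles $Z^i$ is $\OO$-flat, and $\mathrm{Tor}_1^S(Z^i,k)=H^{i-2}(C^\bullet\otimes_Sk)=0$. Hence $\mathrm{Tor}_1^S(Z^i,N)$ vanishes for $N$ of finite length. For $N$ finite and free over $\OO$ it is then $p$-divisible and killed by $|\Delta|$, so again zero. Thus $Z^i$ is $S$-flat, and the exact sequences $0\to Z^i\to C^i\to Z^{i+1}\to0$ consist of flat modules for all $i\geq d$, as required.

Put $M=H^d(C^\bullet)$. After truncation, \eqref{control} shows that $H^*(C^\bullet)\neq0$ and that
\begin{equation}\label{top}
M/\aaa M\simeq H^d(Y,\OO)_\m.
\end{equation}
This isomorphism commutes with almost all $T_v$, so it is $R_Q$-linear by (a) and i.

\emph{The commuting lifts.} Let $p,x_1,\dots,x_g$ generate the maximal ideal of $R_Q$, with $g\leq q-r$. The $S$-algebra map $\Lambda=S[[X_1,\dots,X_g]]\to R_Q$ sending $X_j$ to $x_j$ is onto, and its kernel $J$ satisfies $J+\n=\m_\Lambda$. Let $X_j$ act on $C^\bullet$ by any element of $\mathscr T_Q$ lifting $\phi_Q(x_j)$. This makes $C^\bullet$ a complex over $S[X]=S[X_1,\dots,X_g]$. By ii., the induced action on cohomology is through $R_Q$. Set
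\[
C_j=C^{d-j}\otimes_{S[X]}\Lambda.
\]
The ring $\Lambda$ is the completion of $S[X]$ at $(p,\aaa,X_1,\dots,X_g)$, so it is flat over $S[X]$. Being finite over $R_Q$, the module $H^*(C^\bullet)$ is already complete. Hence $H_j(C)=H^{d-j}(C^\bullet)$. Likewise $C$ is a bounded complex of flat $S$-modules with $H_j(C\otimes_Sk)=0$ for $j>r$.

Theorem 2.2.1 now shows that $M$ is a nonzero free $R_Q$-module; in particular $\phi_Q$ is an isomorphism. By \eqref{top} and (a), $H^d(Y,\OO)_\m$ is a nonzero free $\Rmin$-module. Since $\Rmin$ acts on it through the surjection $\phi_\m$, that map is an isomorphism and the module is free over $\T_\m$. $\square$

\end{document}
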